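\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\T}[2]{\mathrm{#1}_{#2}}

\title[Normed spaces of dimension three and four]{A short proof of the
classification of non-archimedean normed spaces of dimension three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishizuka divided the normed spaces of dimension $3$ and $4$ over a
non-spherically complete field into five and seventeen types. We give a short
proof of this theorem without coordinates, by comparing maximal orthogonal sets
in a space and in its dual. The comparison also yields the types of the dual
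spaces, where two entries of the original list need a correction. Moreover, we
replace the type-by-type study of strictly epicompact sets by one criterion,
valid in every finite dimension.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
This paper concerns finite-dimensional normed spaces over a complete
non-archimedean field $K$ that is not spherically complete. Such spaces need
not have an orthogonal base. Spaces of small dimension were studied by van
Rooij \cite{note}, van Rooij and Schikhof \cite{open}, and Kubzdela \cite{fin}.
Ishizuka \cite{ish} defined five types in dimension $3$ and seventeen types in
dimension $4$, and proved that every space of these dimensions has exactly one
type \cite[Theorems 5.2 and 6.49]{ish}. That proof embeds the space in a power
of the spherical completion of $K$, and examines its subspaces and quotients
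in coordinates.

We will work with the size $\rho(E)$ of a maximal orthogonal subset of $E$.
The key is Theorem \ref{key}: if $E$ has no one-dimensional summand and
$D\subseteq E$ has an orthogonal base, then
\[
  \rho(D^\perp)=\rho(E'),\qquad\text{and hence}\qquad
  \rho(E)+\rho(E')\le\dim E .
\]
Its proof takes a few lines, and it replaces the hardest part of the
classification, the analysis of the indecomposable $4$-dimensional spaces with
$\rho(E)=2$. For indecomposable $E$ with $\rho(E)=\dim E-1$, the inequality is
contained in \cite[Theorem 4.10]{ish}; compare also \cite[Theorem 1.14]{note}.
It resembles the behaviour of ranks under Arnold's duality for torsion-free
modules \cite{arn}.

The classification is proved in Theorems \ref{three} and \ref{four}, using only
the preliminaries and section \ref{sys}. We then obtain the accompanying
results of \cite{ish}: the types of the dual spaces (Propositions \ref{line}
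and \ref{planes}, Theorem \ref{dual}), the criteria for strict epicompactness
(Theorem \ref{setypes}), and the existence of all types over a separable field
(Theorem \ref{exist}). One correction is necessary. According to
\cite[Theorems 6.18 and 6.52]{ish}, each of the types $\T{VI}4$ and $\T{VII}4$
is preserved by duality. Example \ref{counter} shows that duality can exchange
them, and Proposition \ref{planes} gives the exact rule. The coordinate
descriptions of individual types in \cite{ish}, and the isometry criteria
within a type, are neither used nor reproved here.

Section \ref{str} treats Schikhof's problem of characterizing strictly
epicompact sets \cite[Section 7]{equ}. In \cite{ish} it is answered up to
dimension $4$ and for several special families. Theorem \ref{se} answers it for
the dual unit ball of an arbitrary finite-dimensional space, by a counting
argument. Section \ref{appe} collects the types in a table.

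\subsection{Preliminaries}
The field $K$ is complete, and not spherically complete, for a non-trivial
non-archimedean valuation. Its value group $V_K=|K^\times|$ is therefore dense
in $\mathbb R_{>0}$. Norms are non-archimedean, and the letters $D,E,F$ denote
finite-dimensional normed spaces over $K$. We write $[X]$ for the span of $X$,
$d(x,D)$ for the distance, $\|E\|$ for the set of values of the norm, and
$\cong$ for isometric isomorphism. Quotients and duals have their usual norms,
and $D^\perp\subseteq E'$ is the annihilator of $D\subseteq E$. A direct sum
$E\oplus F$ always has the maximum norm, and a space is \emph{decomposable} if
it is such a sum of two non-zero spaces. We call a space \emph{split} if it has
an orthogonal base. Lines, planes and hyperplanes are linear.

We need two textbook facts \cite[Theorem 3.16 and Chapter 5]{van}.
\begin{itemize}
\item[(A)] If $D\subseteq E$, $f\in D'$ and $c>\|f\|$, then $f$ has an extension
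to $E$ of norm less than $c$. Hence $E''\cong E$ and $D'\cong E'/D^\perp$
canonically.
\item[(B)] All maximal orthogonal subsets of $E$ have the same cardinality.
\end{itemize}
We call this cardinality the \emph{rank} $\rho(E)$; in \cite{ish} it is written
$\dim_{K^\vee}E^\vee$. We also have $(E/D)'\cong D^\perp$ and
$(E\oplus F)'\cong E'\oplus F'$. Thus $E$ is split, or decomposable, exactly
when $E'$ is. In particular a plane and its dual have the same rank.

For non-zero vectors, write $u\approx v$ if $\|u-v\|<\|u\|$. This is an
equivalence relation, and it implies $\|u\|=\|v\|$. Given $x\ne0$ and a subspace
$D$, either $x\approx y$ for some $y\in D$, or $d(x,D)=\|x\|$. The latter means
that $[x]+D=[x]\oplus D$, and we write $x\perp D$. If the former holds for all
non-zero $x\in E$, then $E$ is an \emph{immediate extension} of $D$. The next
lemma is standard.

\begin{lem}\label{basic}
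Let $D$ be a subspace of $E$.
\begin{enumerate}
\item $E$ is an immediate extension of $D$ if and only if $\rho(D)=\rho(E)$.
\item $\rho(E\oplus F)=\rho(E)+\rho(F)$.
\item If $\rho(D)=\rho(E)$, then a linear contraction $T$ on $E$ which is
isometric on $D$ is isometric on $E$.
\item If $U,V\subseteq E$ have rank one and some $u\in U$, $v\in V$ form an
orthogonal pair, then $U+V=U\oplus V$.
\end{enumerate}
\end{lem}
\begin{proof}
An orthogonal set is maximal exactly when the space is an immediate extension
of its span. Apply this to a maximal orthogonal subset of $D$ to get (1), and to
the union of maximal orthogonal subsets of $E$ and $F$ to get (2). In (3), if
$x\approx y\in D$, then $\|Tx-Ty\|<\|y\|=\|Ty\|$, so $\|Tx\|=\|x\|$. For (4),
apply (3) to the addition map from the external sum $U\oplus V$ to $E$, which
is isometric on $[u]\oplus[v]$.
\end{proof}

\section{General results on finite-dimensional normed spaces}\label{sys}

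\begin{dfn}
A space is \emph{reduced} if it has no one-dimensional direct summand.
\end{dfn}

This property passes to the dual. A space of rank one is indecomposable, and an
indecomposable space of dimension at least $2$ is reduced. By Lemma
\ref{basic}(1), a hyperplane $H$ has smaller rank than $E$ exactly when
$E=[x]\oplus H$ for some $x$. Therefore
\begin{equation}\label{red}
E\text{ is reduced}\iff\text{every hyperplane of $E$ has rank }\rho(E).
\end{equation}

\begin{thm}\label{key}
If $E$ is reduced and $D\subseteq E$ is split, then $\rho(D^\perp)=\rho(E')$.
In particular, $\rho(E)+\rho(E')\le\dim E$.
\end{thm}
\begin{proof}
Let $0\ne f\in E'$. An equality $|f(x)|=\|f\|\|x\|$ with $x\ne0$ would give
$x\perp\ker f$, which is impossible in a reduced space. So, for an orthogonal
base $(e_i)$ of $D$,
\[
 d(f,D^\perp)=\|f|_D\|=\max_i\frac{|f(e_i)|}{\|e_i\|}<\|f\|.
\]
Thus $E'$ is an immediate extension of $D^\perp$. For the inequality, choose $D$
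of dimension $\rho(E)$.
\end{proof}

The last assertion of the following lemma is \cite[Corollary 4.5]{ish}. We
obtain it by perturbing the identity.

\begin{lem}\label{move}
If $u\approx v$ in $E$, then an isometric automorphism of $E$ sends $u$ to $v$.
Hence, if $\rho(E)=1$, the isometric automorphisms act transitively on lines,
and the quotients of $E$ by lines are all isometrically isomorphic.
\end{lem}
\begin{proof}
By (A) there is $f\in E'$ with $f(u)=1$ and $\|f\|\|v-u\|<1$. The map
$Tx=x+f(x)(v-u)$ satisfies $Tu=v$ and $Tx\approx x$ for all $x\ne0$. If
$\rho(E)=1$, then every line contains a vector $v\approx u$, by Lemma
\ref{basic}(1).
\end{proof}

\begin{lem}[cf. {\cite[Theorem 4.21]{ish}}]\label{hyp}
A hyperplane $H$ of $E=[e]\oplus F$ is either isometrically isomorphic to $F$,
or the direct sum of a line and a hyperplane of $F$.
\end{lem}
\begin{proof}
If $e\perp H$, then $H\cong E/[e]\cong F$. Otherwise $e\approx h$ for some
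$h\in H$. Then $h\perp F$, so $E=[h]\oplus F$ and $H=[h]\oplus(H\cap F)$.
\end{proof}

\section{Strictly epicompact sets}\label{str}

A bounded absolutely convex subset $A$ of a finite-dimensional space is
\emph{strictly epicompact} if every linear image $C$ of $A$ satisfies
$C=\bigcap_{|\lambda|>1}\lambda C$. By \cite[Proposition 7.3]{equ}, the closed
unit ball of $E'$ has this property exactly when every functional of norm at
most $1$ on a subspace of $E$ extends to $E$ with norm at most $1$. In view of
(A), this is the following condition from \cite{ish}.
\begin{itemize}
\item[(SE)] Every functional of norm $1$ on a subspace of $E$ has an extension
to $E$ of norm $1$.
\end{itemize}

We will compare two integers. Let $\overline E=\{\|x\|\le1\}/\{\|x\|<1\}$, a
vector space over the residue field, and put $\mu(E)=\dim\overline{E'}$. Then
$\mu$ is additive on direct sums. For a line $[u]$, it equals $1$ if
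$\|u\|\in V_K$ and $0$ otherwise.

\begin{lem}\label{mu}
For $D\subseteq E$ we have $\mu(E)\le\mu(D)+\mu(E/D)$. Equality holds if and
only if every $f\in D'$ of norm $1$ extends to $E$ with norm $1$.
\end{lem}
\begin{proof}
Since $\|g|_D\|=d(g,D^\perp)$ for $g\in E'$, the sequence
$0\to\overline{D^\perp}\to\overline{E'}\to\overline{D'}$ is exact. This gives
the inequality, and by induction the finiteness of $\mu$. Equality means that
for each $f\in D'$ of norm $1$ there is $g\in E'$ with $\|g\|\le1$ and
$\|f-g|_D\|<1$. By (A) the error $f-g|_D$ extends with norm less than $1$, so
we can then arrange $g|_D=f$.
\end{proof}

For a basis $u_1,\dots,u_n$ of $E$, put $E_j=[u_1,\dots,u_j]$ and
\[
 \nu(E)=\#\{j: d(u_j,E_{j-1})\in V_K\}=\sum_{j=1}^n\mu(E_j/E_{j-1}).
\]

\begin{lem}\label{nu}
The number $\nu(E)$ does not depend on the basis. Moreover
$\nu(E)=\nu(D)+\nu(E/D)$ for $D\subseteq E$, and $\mu(E)\le\nu(E)$, with
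equality if $E$ is split.
\end{lem}
\begin{proof}
We follow the usual proof of the Jordan--H\"older theorem. For a non-split
plane, independence follows from Lemma \ref{move}. In a split plane every line
is a direct summand, by (B), so the sum is always $\mu(E)$. For $n\ge3$, by
induction the sum depends only on the hyperplane $E_{n-1}$. Two distinct
hyperplanes meet in a subspace $F$ of codimension $2$, and both give
$\nu(F)+\nu(E/F)$. This proves independence. The other assertions follow by
using a basis adapted to $D$, Lemma \ref{mu}, and an orthogonal base,
respectively.
\end{proof}

\begin{thm}\label{se}
Let $N\subseteq E$ be a subspace such that $E/N$ is split of dimension
$\rho(E')$; equivalently, let $N$ be the common kernel of a maximal orthogonal
subset of $E'$. Then
\[
 E\text{ satisfies }(\mathrm{SE})\iff\mu(E)=\nu(E)\iff\nu(N)=0.
\]
\end{thm}
\begin{proof}
If $E$ satisfies (SE), so does each $E_j$. Lemma \ref{mu} then gives
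$\mu(E_j)=\mu(E_{j-1})+\mu(E_j/E_{j-1})$ for all $j$, whence $\mu(E)=\nu(E)$.
Conversely, if $\mu(E)=\nu(E)$, then for every $D$ equality holds throughout
\[
 \mu(E)\le\mu(D)+\mu(E/D)\le\nu(D)+\nu(E/D)=\nu(E),
\]
and Lemma \ref{mu} gives (SE). Finally, $E'$ is an immediate extension of
$N^\perp$, so $\overline{E'}=\overline{N^\perp}$. Hence
$\mu(E)=\mu(E/N)=\nu(E/N)=\nu(E)-\nu(N)$.
\end{proof}

\begin{cor}\label{secor}
\leavevmode
\begin{enumerate}
\item $E\oplus F$ satisfies $(\mathrm{SE})$ if and only if $E$ and $F$ do.
\item If $E$ is reduced and $\rho(E)+\rho(E')=\dim E$, then $(\mathrm{SE})$ is
equivalent to $\|E\|\cap V_K=\emptyset$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), note that $\nu-\mu$ is non-negative and additive on direct sums. For
(2), let $N$ be the span of a maximal orthogonal subset of $E$. By Theorem
\ref{key}, $\rho(N^\perp)=\rho(E')=\dim N^\perp$, so Theorem \ref{se} applies to
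$N$. As $N$ is split, $\nu(N)=0$ means that $\|N\|=\|E\|$ misses $V_K$.
\end{proof}

Part (1) settles a question mentioned before \cite[Theorem 4.22]{ish}.

\section{$3$-dimensional normed spaces}\label{3d}

\begin{dfn}[{\cite[Definition 5.1]{ish}}]
Let $\dim E=3$. In rank $3$, the type of $E$ is $\T I3$. In rank $2$, it is
$\T{II}3$ if $E$ is decomposable and $\T{III}3$ otherwise. In rank $1$, it is
$\T{IV}3$ if all quotients of $E$ by lines are split, and $\T V3$ if none is.
\end{dfn}

In dimension $3$, reduced and indecomposable mean the same. So \eqref{red} gives
the following.

\begin{lem}\label{test}
A $3$-dimensional space of rank $2$ has type $\T{III}3$ if and only if all its
planes are split.
\end{lem}

\begin{thm}\label{three}
Every $3$-dimensional space has exactly one type. Duality preserves $\T I3$,
$\T{II}3$ and $\T V3$, and exchanges $\T{III}3$ and $\T{IV}3$.
\end{thm}
\begin{proof}
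The first assertion follows from Lemma \ref{move}. Types $\T I3$ and $\T{II}3$
consist of the split spaces and of the other decomposable spaces, so both are
preserved. If $E$ has type $\T{III}3$, then $\rho(E')=1$ by Theorem \ref{key},
and each $E'/[f]\cong(\ker f)'$ is split. So $E'$ has type $\T{IV}3$. If $E$ has
type $\T{IV}3$, then $E'$ is indecomposable and contains a split plane
$[u]^\perp\cong(E/[u])'$, so it has type $\T{III}3$. Since $E''\cong E$, the
remaining type is preserved.
\end{proof}

\section{$4$-dimensional normed spaces}\label{4d}

\begin{dfn}[{\cite[Definition 6.1]{ish}}]
The types of a $4$-dimensional space $E$ are defined as follows.
\begin{center}\small
\begin{tabular}{|c|c|l|}
\hline
Type & $\rho(E)$ & Further condition\\ \hline\hline
\multicolumn{3}{|c|}{$E$ decomposable}\\ \hline
$\T I4$ & 4 & none\\
$\T{II}4$, $\T{III}4$ & 3 &
  some hyperplane has type $\T{II}3$, $\T{III}3$, respectively\\
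$\T{IV}4$, $\T V4$, $\T{VI}4$ & 2 &
  some hyperplane has type $\T{IV}3$, $\T V3$, $\T{III}3$, respectively\\
$\T{VII}4$ & 2 & all hyperplanes have type $\T{II}3$\\ \hline
\multicolumn{3}{|c|}{$E$ indecomposable}\\ \hline
$\T{VIII}4,\dots,\T{XII}4$ & 1 &
  all quotients by lines have type $\T I3,\dots,\T V3$, respectively\\
$\T{XIII}4$ & 3 & none\\
$\T{XIV}4$ & 2 & all hyperplanes have type $\T{II}3$\\
$\T{XV}4$ & 2 & hyperplanes of both types $\T{II}3$ and $\T{III}3$ occur\\
$\T{XVI}4$ & 2 & all hyperplanes $\T{III}3$; no quotient by a plane is split\\
$\T{XVII}4$ & 2 & all hyperplanes $\T{III}3$; all quotients by planes are split\\
\hline
\end{tabular}
\end{center}
\end{dfn}

\subsection{Types $\T I4$ to $\T{VII}4$}
A decomposable $4$-dimensional space either has a one-dimensional summand or is
the direct sum of two non-split planes.

\begin{prop}\label{line}
Let $E=[e]\oplus F$ with $\dim F=3$. Then $E$ has exactly one type, and its
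numeral is that of the type of $F$. Hence duality preserves $\T I4$, $\T{II}4$
and $\T V4$, and exchanges $\T{III}4$ and $\T{IV}4$.
\end{prop}
\begin{proof}
Since $\rho(E)=\rho(F)+1$ and $F$ is a hyperplane, $E$ has the stated type. By
Lemma \ref{hyp}, every indecomposable hyperplane is isometrically isomorphic to
$F$. This excludes all other types, except $\T{II}4$ when $F$ has type
$\T{III}3$. In that case Lemmas \ref{hyp} and \ref{test} show that every
decomposable hyperplane is split, which excludes $\T{II}4$ as well. By the next
proposition, no other decomposable spaces have these five types. The assertion
on duals therefore follows from Theorem \ref{three}.
\end{proof}

Only the first assertion below is needed for the classification.

\begin{prop}\label{planes}
Let $E=P\oplus Q$, where $P,Q$ are non-split planes. Then $E$ has exactly one
type, which is $\T{VI}4$ or $\T{VII}4$, and the same holds for $E'$. Moreover,
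\begin{align*}
E\text{ has type }\T{VI}4&\iff P\not\cong Q\text{ and }\|P'\|=\|Q'\|,\\
E'\text{ has type }\T{VI}4&\iff P\not\cong Q\text{ and }\|P\|=\|Q\|.
\end{align*}
\end{prop}
\begin{proof}
A hyperplane meets both $P$ and $Q$ non-trivially, so it has rank $2$ and type
$\T{II}3$ or $\T{III}3$. The same applies to $E'\cong P'\oplus Q'$. This proves
the first assertion, and it remains to prove the first equivalence.

Write a hyperplane as $H=\{(p,q):f(p)=g(q)\}$, where by symmetry
$\|f\|\le\|g\|$. If there is a contraction $T:P\to Q$ with $gT=f$, then its
graph is a non-split plane in $H$, and $H$ has type $\T{II}3$. Such a $T$ exists
if $\|f\|<\|g\|$: take $Tp=f(p)q$ with $g(q)=1$ and $\|f\|\|q\|\le1$. It also
exists if $\|f\|=\|g\|$ and $P\cong Q$, because Lemma \ref{move} provides an
isometry $Q'\to P'$ sending $g$ to $f$. Thus type $\T{VI}4$ forces
$P\not\cong Q$ and $\|f\|=\|g\|$ for some non-zero $f,g$. As $P'$ and $Q'$ have
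rank one, the latter means $\|P'\|=\|Q'\|$.

Conversely, let $\|f\|=\|g\|\ne0$, and suppose that $H$ contains a non-split
plane $R$. One of the two projections, say the one to $P$, preserves the norm of
a given non-zero vector of $R$. It is then isometric on $R$ by Lemma
\ref{basic}(3). So $R$ is the graph of a contraction $T:P\to Q$ with $gT=f$. The
adjoint of $T$ preserves the norm of $g$, so it is an isometry by the same
lemma. Hence $P\cong Q$. If $P\not\cong Q$, then $H$ must therefore have type
$\T{III}3$.
\end{proof}

\subsection{Types $\T{VIII}4$ to $\T{XVII}4$}
We can now finish the classification.

\begin{thm}\label{four}
Every $4$-dimensional space has exactly one of the types
$\T I4,\dots,\T{XVII}4$.
\end{thm}
\begin{proof}
By Propositions \ref{line} and \ref{planes}, we may assume that $E$ is
indecomposable, so that $\rho(E)\le3$. Rank $3$ is type $\T{XIII}4$, and rank
$1$ is settled by Lemma \ref{move} and Theorem \ref{three}.

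Let $\rho(E)=2$. By \eqref{red}, every hyperplane has type $\T{II}3$ or
$\T{III}3$. If $\T{II}3$ occurs, then $E$ has exactly one type, namely
$\T{XIV}4$ or $\T{XV}4$. Otherwise every plane $F\subseteq E$ is split by Lemma
\ref{test}, and Theorem \ref{key} gives
\[
 \rho(E/F)=\rho(F^\perp)=\rho(E').
\]
This number is independent of $F$. So $E$ has exactly one type, namely
$\T{XVI}4$ or $\T{XVII}4$.
\end{proof}

\begin{thm}\label{dual}
Duality preserves each of the types $\T X4$, $\T{XII}4$, $\T{XV}4$,
$\T{XVII}4$, and makes the exchanges
\[
 \T{VIII}4\leftrightarrow\T{XIII}4,\qquad
 \T{IX}4\leftrightarrow\T{XIV}4,\qquad
 \T{XI}4\leftrightarrow\T{XVI}4 .
\]
\end{thm}
\begin{proof}
Let $E$, and hence $E'$, be indecomposable of dimension $4$. It suffices to show
that their types form one of the listed pairs. By Theorem \ref{key}, either one
of the two spaces has rank $1$, or both have rank $2$.

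In the first case we may assume $\rho(E)=1$. The hyperplanes of $E'$ are the
spaces $[u]^\perp\cong(E/[u])'$. Theorem \ref{three} and \eqref{red} give
\[
\begin{array}{c|ccccc}
\text{type of }E&\T{VIII}4&\T{IX}4&\T X4&\T{XI}4&\T{XII}4\\ \hline
\text{hyperplanes of }E'&\T I3&\T{II}3&\T{IV}3&\T{III}3&\T V3\\
\rho(E')&3&2&1&2&1
\end{array}
\]
No quotient of $E'$ by a plane is split, since $E$ contains no split plane. So
the duals of $\T{VIII}4$, $\T{IX}4$, $\T{XI}4$ have types $\T{XIII}4$,
$\T{XIV}4$, $\T{XVI}4$. Types $\T X4$ and $\T{XII}4$ together consist of the
spaces with $\rho(E)=\rho(E')=1$, a class closed under duality. Let $E$ have
type $\T X4$, and take a hyperplane $H\subseteq E'$ and $0\ne f\in H$. Then
$H/[f]$ is a split plane in $E'/[f]$, so $E'/[f]$ does not have type $\T V3$.
Hence $\T X4$ is preserved, and therefore so is $\T{XII}4$.

Now let $\rho(E)=\rho(E')=2$. Theorem \ref{key}, applied to $E$ and to $E'$,
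shows that for each plane $F\subseteq E$,
\begin{equation}\label{perp}
 F\text{ is split}\iff F^\perp\text{ is split}.
\end{equation}
As $E$ contains a split plane, this excludes type $\T{XVI}4$. Take an orthogonal
pair $f,g\in E'$. If each of them lay in a non-split plane, then $E'$ would be
decomposable by Lemma \ref{basic}(4). So we may assume that all planes
containing $f$ are split. By \eqref{perp}, all planes in $\ker f$ are split.
Thus $\ker f$ has type $\T{III}3$, which excludes type $\T{XIV}4$. Consequently
$E$ has type $\T{XV}4$ if it contains a non-split plane, and type $\T{XVII}4$
if not. The same holds for $E'$, and by \eqref{perp} the two types agree.
\end{proof}

\subsection{The condition (SE)}
Lines satisfy (SE). By Corollary \ref{secor}(1), the following theorem therefore
decides (SE) for all spaces of dimension at most $4$.

\begin{thm}\label{setypes}
\leavevmode
\begin{enumerate}
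\item If $E$ is a non-split plane or has type $\T{III}3$, $\T{IV}3$,
$\T{VIII}4$, $\T{XIII}4$, $\T{XV}4$ or $\T{XVII}4$, then $(\mathrm{SE})$ is
equivalent to $\|E\|\cap V_K=\emptyset$.
\item If $E$ has type $\T V3$, $\T X4$, $\T{XII}4$, $\T{XIV}4$ or $\T{XVI}4$,
and $N$ is any hyperplane, then $(\mathrm{SE})$ is equivalent to $\nu(N)=0$.
\item If $E$ has type $\T{IX}4$ or $\T{XI}4$, then it has a hyperplane of type
$\T V3$. If $N$ is any plane in such a hyperplane $H$, then $(\mathrm{SE})$ is
equivalent to $\nu(N)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
We know $\rho(E')$ from Theorems \ref{three} and \ref{dual}. In (1), Corollary
\ref{secor}(2) applies. In (2) we have $\rho(E')=1$, so Theorem \ref{se} applies
to $N$.

In (3), a quotient of $E$ by a line contains a non-split plane, whose preimage
has type $\T V3$. Since $\rho(E')=2$, it remains to show that $E/N$ is split.
Take $0\ne u\in N$. For $\T{XI}4$, the space $E/[u]$ has type $\T{IV}3$, and
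the claim is immediate. For $\T{IX}4$, the hyperplane $H/[u]$ has smaller rank
than $E/[u]$, so it is a direct summand. Hence $H/N$ is a direct summand of the
plane $E/N$.
\end{proof}

\begin{rem}
The numerical criteria of \cite{ish} can be read off directly. In the
coordinates used there, the successive distances defining $\nu$ are
$t$, $t\,d(x,K)$, $t\,d(y,[1,x])$ for the vectors $1,x,y$ with norm $t|\cdot|$.
For the vectors $(1,0),(0,1),(x,z)$ with weights $t,s$, they are $t$, $s$ and
$\max\{t\,d(x,K),s\,d(z,K)\}$.
\end{rem}

\subsection{Existence of the types}
In this subsection $K$ is separable as a metric space, for example
$K=\mathbb C_p$. We use three more facts from \cite[Chapter 4]{van}. First, $K$
has a spherically complete immediate extension $K^\vee$. Secondly, a quotient of
a spherically complete space by a closed subspace, such as $K^\vee/K$, is
spherically complete. Thirdly, a linear isometry into a spherically complete
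space extends isometrically to any immediate extension of its domain.

The following lemma combines a version of \cite[Theorem 2.10]{fin} with the
lifting construction of \cite{ish}. Its first step is the classical argument
showing that $\mathbb C_p$ is not spherically complete.

\begin{lem}\label{embed}
Every finite-dimensional space $F$ embeds isometrically in $K^\vee/K$. Its
preimage $E\subseteq K^\vee$ has rank one and satisfies $E/K\cong F$.
\end{lem}
\begin{proof}
Let $K\subseteq D\subseteq K^\vee$ with $D$ finite-dimensional, and let $r>0$.
Choose a dense sequence $(y_j)$ in $D$ and numbers $r_j$ strictly decreasing to
$r$. As $V_K$ is dense, a closed ball with centre in $K$ contains two disjoint
closed balls of any smaller radius with centres in $K$. So there are nested
closed balls $B_j\subseteq K^\vee$, of radius $r_j$ and with centres in $K$,
such that $y_j\notin B_j$. A point $x\in\bigcap_jB_j$ satisfies
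$r\le d(x,D)\le d(x,K)\le r$. Its class in $K^\vee/K$ thus has norm $r$ and is
orthogonal to $D/K$.

By induction, $K^\vee/K$ contains finite orthogonal sets with any prescribed
norms. Embed the span of a maximal orthogonal subset of $F$, and extend the
embedding to $F$. The preimage is an immediate extension of $K$, so it has rank
one.
\end{proof}

If $V_K=\mathbb R_{>0}$ for some field $K$, then Proposition \ref{planes} shows
that duality preserves $\T{VI}4$ and $\T{VII}4$. Over a separable field this
always fails.

\begin{exam}\label{counter}
Since $V_K$ is countable, there is a positive $r\notin V_K$. Choose
$x,y\in K^\vee$ with $d(x,K)=1$ and $d(y,K)=r$, and put $P=[1,x]$, $Q=[1,y]$.
Then $\|P\|=\|Q\|=|K|$. The duals have rank one and contain the lines $(P/K)'$
and $(Q/K)'$, so $\|P'\|=|K|\ne r^{-1}|K|=\|Q'\|$. In particular
$P\not\cong Q$. By Proposition \ref{planes}, $P\oplus Q$ has type $\T{VII}4$
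and its dual has type $\T{VI}4$.
\end{exam}

\begin{thm}\label{exist}
If $K$ is separable, then all the types in dimensions $3$ and $4$ occur.
\end{thm}
\begin{proof}
Lemma \ref{embed} gives a non-split plane, and then types $\T{IV}3$ and
$\T V3$. Duals and direct sums give the other $3$-dimensional types, and
$\T I4,\dots,\T V4$. Lemma \ref{embed} now gives $\T{VIII}4,\dots,\T{XII}4$,
whose duals include $\T{XIII}4$, $\T{XIV}4$ and $\T{XVI}4$. After Example
\ref{counter}, only $\T{XV}4$ and $\T{XVII}4$ remain. For these we use spaces of
the form considered in \cite{ish}.

Choose $x,y,z,w\in K^\vee$ with orthonormal classes in $K^\vee/K$. For
$\varepsilon\in\{0,1\}$ put
\[
 E_\varepsilon=K^2+[(x,\varepsilon w),(y,z)]\subseteq K^\vee\oplus K^\vee .
\]
This is a $4$-dimensional immediate extension of $K^2$, so it has rank $2$.

We claim that every plane in $E_\varepsilon$ containing a vector
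$u=(a,1)\in K^2$ with $|a|\le1$ is split. Such a plane is $K^2$ or $[u,e]$, where
\[
 e=(e_1,e_2)\in K^2+\alpha(x,\varepsilon w)+\beta(y,z),\qquad
 \max\{|\alpha|,|\beta|\}=1 .
\]
By immediacy and orthonormality,
$|e_1-ae_2|>d(e_1-ae_2,K)=1\ge d(e_2,K)$. Therefore
$\|e-cu\|=\max\{|e_1-ae_2|,|e_2-c|\}$ attains its minimum at some $c\in K$.
Then $e-cu\perp[u]$, which proves the claim. For $\varepsilon=1$, the claim also
holds for $u=(1,a)$, by symmetry.

Suppose that $v\ne0$ lies in a non-split plane of $E_\varepsilon$. Choose
$u\in K^2$ with $u\approx v$. By Lemma \ref{move}, $u$ also lies in a non-split
plane. The claim now shows that $\varepsilon=0$ and that $v\approx(b,0)$ for
some $b\in K$. No two such vectors $v$ are orthogonal. Hence neither space is a
direct sum of two non-split planes, and all planes in $E_1$ are split.

In particular, the common hyperplane $K^2+[(y,z)]$ has type $\T{III}3$. If
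$E_\varepsilon$ were decomposable, it would have type $\T{VI}4$, and by
Proposition \ref{line} it would be a direct sum of two non-split planes. So both
spaces are indecomposable. The space $E_0$ also has the hyperplane
$[1,x]\oplus K$ of type $\T{II}3$, so it has type $\T{XV}4$. All hyperplanes of
$E_1$ have type $\T{III}3$, and the classes of $(x,w)$ and $(y,z)$ form an
orthogonal base of $E_1/K^2$. So $E_1$ has type $\T{XVII}4$.
\end{proof}

\section{Appendix}\label{appe}

The table lists the ranks, duals and hyperplanes of the $4$-dimensional types.
For $\T I4,\dots,\T V4$, the last column follows from Lemma \ref{hyp}. In rank
one, a hyperplane $H$ containing $u\ne0$ has type $\T{IV}3$ or $\T V3$ according
as the plane $H/[u]\subseteq E/[u]$ is split or not. The other entries follow
from \eqref{red}, the definitions, and the form $P\oplus Q$ of type $\T{VI}4$.

\begin{center}\small
\begin{tabular}{|c||c|c|c|}
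\hline
Type & $(\rho(E),\rho(E'))$ & Dual & Hyperplanes\\ \hline\hline
$\T I4$ & $(4,4)$ & $\T I4$ & $\T I3$\\
$\T{II}4$ & $(3,3)$ & $\T{II}4$ & $\T I3$, $\T{II}3$\\
$\T{III}4$ & $(3,2)$ & $\T{IV}4$ & $\T I3$, $\T{III}3$\\
$\T{IV}4$ & $(2,3)$ & $\T{III}4$ & $\T{II}3$, $\T{IV}3$\\
$\T V4$ & $(2,2)$ & $\T V4$ & $\T{II}3$, $\T V3$\\
$\T{VI}4$ & $(2,2)$ & $\T{VI}4$ or $\T{VII}4$ & $\T{II}3$, $\T{III}3$\\
$\T{VII}4$ & $(2,2)$ & $\T{VI}4$ or $\T{VII}4$ & $\T{II}3$\\ \hline
$\T{VIII}4$ & $(1,3)$ & $\T{XIII}4$ & $\T{IV}3$\\
$\T{IX}4$ & $(1,2)$ & $\T{XIV}4$ & $\T{IV}3$, $\T V3$\\
$\T X4$ & $(1,1)$ & $\T X4$ & $\T{IV}3$\\
$\T{XI}4$ & $(1,2)$ & $\T{XVI}4$ & $\T V3$\\
$\T{XII}4$ & $(1,1)$ & $\T{XII}4$ & $\T V3$\\ \hline
$\T{XIII}4$ & $(3,1)$ & $\T{VIII}4$ & $\T I3$\\
$\T{XIV}4$ & $(2,1)$ & $\T{IX}4$ & $\T{II}3$\\
$\T{XV}4$ & $(2,2)$ & $\T{XV}4$ & $\T{II}3$, $\T{III}3$\\
$\T{XVI}4$ & $(2,1)$ & $\T{XI}4$ & $\T{III}3$\\
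$\T{XVII}4$ & $(2,2)$ & $\T{XVII}4$ & $\T{III}3$\\ \hline
\end{tabular}
\end{center}

\end{document}
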